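\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{exrem}[theorem]{Examples and Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}

\title{Positive solutions to a supercritical elliptic equation\\ with a sharp change of sign in the nonlinearity}
\author{Claude}
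\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\Delta u=Q_\Omega u^{\frac{n+2}{n-2}+\eps}$ in $\rn$, $n\geq3$, where $Q_\Omega$ equals $1$ in a smooth bounded open set $\Omega$ and $-1$ outside, and $\eps>0$ is small. There is no solution if $\Omega$ is starshaped. We prove that every noncontractible $\Omega$ has a positive solution with two bubbles, and that the number of positive solutions tends to infinity as $\eps\to0$. This solves a problem posed by Clapp, Pistoia and Salda\~na for domains with a hole. We then show that the equation detects more than the homotopy type: arbitrarily many positive solutions exist for an open and dense set of the domains that are not diffeomorphic to a ball, contractible ones included. The solutions are sums of bubble towers, located at equilibria of attracting point masses confined to $\overline\Omega$.
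\end{abstract}

\section{Introduction}

This paper is concerned with the slightly supercritical problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta u=Q_\Omega(x)\,u^{p+\eps},\\
u>0,\quad u\in D^{1,2}(\rn)\cap L^\infty(\rn),
\end{cases}
\end{equation}
where $n\geq3$, $p:=\frac{n+2}{n-2}$, $\eps>0$, and $\Omega\subset\rn$ is a nonempty smooth bounded open set, possibly disconnected. The coefficient is $Q_\Omega=1$ in $\Omega$ and $Q_\Omega=-1$ in $\rn\setminus\Omega$. We write $q:=p+\eps$, and $\nu$ for the outer unit normal to $\partial\Omega$.

Equations with this coefficient give the limiting profile of standing waves in a medium whose self-focusing core shrinks to a point, see \cite{as,fw}. In \cite{cps}, Clapp, Pistoia and Salda\~na constructed concentrating solutions for slightly subcritical exponents, and for the critical exponent when $\Omega$ has a small hole. They left two problems open. One is about convex domains and is the subject of \cite{lpz}. The other one is about \eqref{eq:P}. They observed that the reduced energy of a single bubble has no critical point in this regime, and asked whether solutions with two or more bubbles exist in a domain with a hole \cite[Section 3]{cps}.

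Some condition on $\Omega$ is needed. The Pohozaev identity for \eqref{eq:P} reads
\begin{equation}\label{eq:poho}
\frac{(n-2)\eps}{4}\int_{\rn}|\nabla u|^2+\int_{\partial\Omega}u^{q+1}\,(x-z)\cdot\nu=0,\qquad z\in\rn,
\end{equation}
so there is no solution if $\Omega$ is starshaped. Hence the weakest topological assumption that could imply existence is that $\overline\Omega$ is not diffeomorphic to a closed ball. We show that, generically, it does.

The building blocks are the \emph{bubbles}
$$U_{\delta,\xi}(x):=\frac{\alpha_n\delta^{\gamma}}{(\delta^2+|x-\xi|^2)^{\gamma}},\qquad \gamma:=\frac{n-2}2,\quad\alpha_n:=(n(n-2))^{\gamma/2},\quad\delta>0,\ \xi\in\rn,$$
which solve $-\Delta u=u^p$. We set $U:=U_{1,0}$. Two distinct points $\eta_1,\eta_2\in\partial\Omega$ \emph{face each other} if
$$\nu(\eta_1)=-\nu(\eta_2)=\frac{\eta_2-\eta_1}{|\eta_2-\eta_1|}.$$
Our first result involves no smallness, symmetry or nondegeneracy assumption.

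\begin{theorem}\label{main1}
Assume that $\Omega$ is not contractible, and let $h\geq1$ be an integer. There exists $\eps_h>0$ such that, for each $\eps\in(0,\eps_h)$, problem \eqref{eq:P} has a solution
$$u_\eps=(1+o(1))\sum_{j=1}^h\big(U_{\delta_{1,j},\xi_{1,j}}+U_{\delta_{2,j},\xi_{2,j}}\big),$$
where $o(1)\to0$ uniformly in $\rn$ as $\eps\to0$. Every sequence $\eps\to0$ has a subsequence along which
$$\delta_{i,j}\,\eps^{-\frac{2j-1}{n-2}}\to d_j>0,\qquad\dist(\xi_{i,j},\partial\Omega)\,\eps^{-\frac2{(n-2)(n+1)}}\to t>0,\qquad\xi_{i,j}\to\eta_i,$$
and the points $\eta_1,\eta_2\in\partial\Omega$ face each other.
\end{theorem}

The case $h=1$ solves the problem in \cite{cps}. We say that $\Omega$ has \emph{property $(\mathrm M)$} if, for every $N$, problem \eqref{eq:P} has at least $N$ solutions for all sufficiently small $\eps>0$. Since $h$ is arbitrary, every noncontractible $\Omega$ has property $(\mathrm M)$.

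Our second result reaches contractible domains.

\begin{theorem}\label{main2}
Assume that $\overline\Omega$ is not diffeomorphic to a closed ball or, more generally, that
\begin{equation}\label{eq:ray}
\text{every }z\in\Omega\text{ can be written as }z=x+s\nu(x)\text{ with }x\in\partial\Omega\text{ and }s>0.
\end{equation}
Then there are domains $\Omega'$, arbitrarily $\cC^\infty$-close to $\Omega$, such that every smooth domain sufficiently $\cC^2$-close to $\Omega'$ has property $(\mathrm M)$.
\end{theorem}

Here two domains are close if a diffeomorphism close to the identity maps one onto the other. Theorem~\ref{main2} is a partial converse to \eqref{eq:poho}. There is no solution if, for some $z$, the angle between $x-z$ and $\nu(x)$ never exceeds $\frac\pi2$. Generically, there are many if, for every $z\in\Omega$, this angle reaches $\pi$.

The solutions in Theorem~\ref{main2} come from a mechanical problem. For $k\geq2$, weights $\mathbf h\in(0,\infty)^k$, distinct points $\xi_1,\dots,\xi_k\in\overline\Omega$ and masses $m\in(0,\infty)^k$, set
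\begin{equation}\label{eq:E}
\cE_{\mathbf h}(\xi,m):=\sum_{i}h_i\ln m_i-\sum_{i<l}\frac{m_im_l}{|\xi_i-\xi_l|^{n-2}},\qquad F_i:=-\nabla_{\xi_i}\cE_{\mathbf h}=(n-2)\sum_{l\neq i}m_im_l\frac{\xi_l-\xi_i}{|\xi_l-\xi_i|^n}.
\end{equation}
Thus $F_i$ is the Newtonian attraction exerted on the $i$-th mass. We call $(\xi,m)$ an \emph{$\mathbf h$-equilibrium} if $\nabla_m\cE_{\mathbf h}=0$, $F_i=0$ whenever $\xi_i\in\Omega$, and $F_i$ is a positive multiple of $\nu(\xi_i)$ whenever $\xi_i\in\partial\Omega$. If $k=2$, this forces $h_1=h_2$ and only the product $m_1m_2$ matters, so we add the constraint $m_1=m_2$. An equilibrium is a critical point of $\cE_{\mathbf h}$ when its boundary points are constrained to stay on $\partial\Omega$. We call it \emph{nondegenerate} if this constrained critical point is nondegenerate.

\begin{theorem}\label{main3}
Let $h_1,\dots,h_k$ be positive integers and let $(\xi^0,m^0)$ be a nondegenerate $\mathbf h$-equilibrium. Then, for all small $\eps>0$, problem \eqref{eq:P} has a solution
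$$u_\eps=(1+o(1))\sum_{i=1}^k\sum_{j=1}^{h_i}U_{\delta_{i,j},\xi_{i,j}},\qquad\text{with \ }\delta_{i,j}\,\eps^{-\frac{2j-1}{n-2}}\to d_{i,j}>0\text{ \ and \ }\xi_{i,j}\to\xi_i^0.$$
\end{theorem}

\begin{exrem}\hspace{1em}
\begin{itemize}
\item[$(a)$] In a spherical shell of any thickness, the solutions of Theorem~\ref{main1} concentrate at antipodal points of the inner sphere. The two towers attract each other and are held apart by the hole.
\item[$(b)$] Theorem~\ref{main1} includes the domains that have the homology of a point but are not simply connected.
\item[$(c)$] If $n=3$, a contractible $\overline\Omega$ is a ball. So, in this dimension, \emph{every} domain that is not diffeomorphic to a ball has property $(\mathrm M)$. Contractible domains that are not balls exist in $\R^4$, see \cite{ma}.
\item[$(d)$] If $\eta_1,\eta_2$ face each other and form a nondegenerate critical point of the distance on $\partial\Omega\times\partial\Omega$, then Theorem~\ref{main3} applies with $k=2$. This happens in some domains diffeomorphic to a ball, such as a horseshoe with nearby ends.
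\item[$(e)$] If $(\xi,m)$ is a nondegenerate $\mathbf h$-equilibrium, then $(\xi,\sqrt N m)$ is a nondegenerate $N\mathbf h$-equilibrium. Hence a single nondegenerate equilibrium with rational weights implies property $(\mathrm M)$.
\end{itemize}
\end{exrem}

The closest earlier results concern the Dirichlet problem for $-\Delta u=u^q$ in $\Omega$. For $q=p$, Bahri and Coron \cite{bc} obtained a positive solution whenever $\Omega$ has nontrivial homology mod $2$. Passaseo \cite{pa} showed that this fails for large $q$ if $n\geq4$. For $q=p+\eps$, del Pino, Felmer and Musso \cite{dfm} found two-bubble solutions under a condition on the Green function which holds if $\Omega$ has a small hole; see also \cite{kr}. Towers of positive bubbles in slightly supercritical problems were constructed in \cite{ddm,gjp}.

Our proofs use a Lyapunov--Schmidt reduction, and several ingredients are borrowed. Weighted sup norms were used in \cite{dfm}. Local Pohozaev identities were used to locate the bubbles in \cite{pwy}. The two length scales of the outermost bubbles, and the balance between their interaction and the boundary, are those of the subcritical nodal solutions in \cite{cps}. Here we impose the orthogonality conditions on disjoint annuli, one for each bubble. Then every derivative of the reduced energy is \emph{exactly} a Pohozaev integral, and a rough pointwise bound on the error suffices for towers of any height in any dimension. Towers are essential for Theorem~\ref{main2}, because their heights allow us to tune the masses in \eqref{eq:E}.

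All of our results are for exponents close to $p$, and in the contractible case we obtain only a generic statement. We have not been able to answer the following.

\begin{question}
Does every contractible domain that is not diffeomorphic to a ball have property $(\mathrm M)$?
\end{question}

Section~\ref{sec:prelim} contains the Ansatz and some estimates, and the reduction is carried out in Section~\ref{sec:red}. We prove Theorem~\ref{main1} in Section~\ref{sec:two}, and Theorems~\ref{main3} and~\ref{main2} in Section~\ref{sec:many}. The linear theory is in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ansatz}

Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\rn$. Set
$$\mathfrak A:=\alpha_n\int_{\rn}U^p,\qquad\mathfrak B:=\frac1{p+1}\int_{\rn}U^{p+1},\qquad\mathfrak c:=\frac{2\alpha_n^{p+1}}{(p+1)\mathfrak A},$$
and introduce the small quantities
$$\sigma:=\frac{\mathfrak B}{\mathfrak A}\,\eps,\qquad\vr:=\sigma^{\frac1{n-2}},\qquad\tau:=\vr^{\frac2{n+1}},\qquad\omega:=\tau^{6/5}.$$
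Note that $\sigma\leq\vr\leq\tau^2$, \ $\vr^{3/5}\leq\omega=o(\tau)$, and $\vr^n=\sigma\tau^{n+1}$.

Fix $k\geq2$ and positive integers $h_1,\dots,h_k$. For $R>1$, let $\cA_{\eps,R}$ be the set of parameters $(\xi_i,m_i,\lambda_{i,j},y_{i,j})$, with $1\leq i\leq k$ and $1\leq j<h_i$, such that
$$\xi_i\in\Omega,\quad\dist(\xi_i,\partial\Omega)\geq\frac\tau R,\quad|\xi_i-\xi_l|\geq\frac1R\ \ (i\neq l),\quad m_i,\lambda_{i,j}\in\Big[\frac1R,R\Big],\quad y_{i,j}\in\rn,\ |y_{i,j}|\leq\frac23.$$
They determine the scales and the centers of the bubbles through
\begin{equation}\label{eq:par}
\delta_{i,1}^\gamma=m_i\sqrt\sigma,\quad\xi_{i,1}=\xi_i,\qquad\delta_{i,j+1}^\gamma=\lambda_{i,j}\,\sigma\,\delta_{i,j}^\gamma,\quad\xi_{i,j+1}=\xi_{i,j}+\delta_{i,j}y_{i,j}.
\end{equation}
So $\delta_{i,j}$ is of order $\vr^{2j-1}$. It is convenient to put $y_{i,h_i}:=0$. All estimates below hold for small $\eps$, uniformly in $\cA_{\eps,R}$. The positive constants $c,C$ may depend on $\Omega$, $R$ and the $h_i$.

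We use the letters $a,b$ for pairs $(i,j)$, and set
$$U_a:=U_{\delta_a,\xi_a},\qquad r_a:=(\delta_a^2+|x-\xi_a|^2)^{1/2},\qquad L_a:=\frac{r_a}{\delta_a}\geq1,\qquad V_a:=U_a^pL_a^{15/8},$$
$$W:=\sum_aU_a,\qquad V:=\sum_aV_a,\qquad\|\phi\|_*:=\sup_{\rn}\frac{|\phi|}W,\qquad\|g\|_{**}:=\sup_{\rn}\frac{|g|}V.$$
With $d_{ab}^2:=\delta_a^2+\delta_b^2+|\xi_a-\xi_b|^2$, it follows from \eqref{eq:par} that
\begin{equation}\label{eq:sep}
\delta_a\delta_b\leq C\vr^2d_{ab}^2\qquad\text{if }a\neq b.
\end{equation}
For $M>1$ let $K_{a,M}:=\{\xi_a+\delta_az:|z|\leq M,\ |z-y_a|\geq\frac1M\}$. On this set $r_b\geq c_Md_{ab}$ for all $b\neq a$. Therefore,
\begin{equation}\label{eq:local}
\delta_a^\gamma\,(W-U_a)\leq C_M\,\sigma\qquad\text{in }K_{a,M}.
\end{equation}

\subsection{Some pointwise inequalities}

In the variable $z=(x-\xi_a)/\delta_a$, the function $V_a$ decays like $|z|^{-n-1/8}$. So, by scaling,
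\begin{equation}\label{eq:conv}
\Gamma*V_a\leq CU_a,\qquad|\nabla\Gamma|*U_a^p\leq C\frac{U_a}{r_a},\qquad\int_{\rn}V_a\leq C\delta_a^\gamma,\qquad V_a\leq C\frac{U_a}{r_a^2}.
\end{equation}
Let $a\neq b$ and $\delta_a\leq\delta_b$. Since $U_b$ is superharmonic, $\int U_b^pU_a=\int U_a^pU_b\leq U_b(\xi_a)\int U_a^p$. Also, $\int V_aU_b=\int U_b^p\,(\Gamma*V_a)$ for all $a,b$. By \eqref{eq:sep} and \eqref{eq:conv} we obtain
\begin{equation}\label{eq:inter}
\int_{\rn}U_a^pU_b\leq C\sigma\quad(a\neq b),\qquad\int_{\rn}VW\leq C.
\end{equation}

\begin{lemma}\label{lem:point}
We have $W^q\leq CW^p\leq C\sum_aU_a^p\leq CV$ and
$$\Big|W^p-\sum_aU_a^p\Big|+|Q_\Omega W^q-W^p|\leq C\omega V.$$
\end{lemma}

\begin{proof}
Fix $x$, and let $U_a$ be the largest bubble at $x$. Then $|W^p-\sum_bU_b^p|\leq C\sum_{b\neq a}U_a^{p-1}U_b$. Given $b\neq a$, define $s\geq1$ by $U_b=s^{2-n}U_a$. Then $sL_a=r_b/\sqrt{\delta_a\delta_b}$ and $L_b/s=r_a/\sqrt{\delta_a\delta_b}$. As $r_a+r_b\geq d_{ab}$, inequality \eqref{eq:sep} shows that one of these two numbers is at least $c/\vr$. Moreover,
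$$U_a^{p-1}U_b=s^{2-n}L_a^{-15/8}\,V_a=s^4L_b^{-15/8}\,V_b.$$
If $s\geq\vr^{-3/5}$ or $sL_a\geq c/\vr$, the coefficient of $V_a$ is at most $(sL_a)^{-1}\leq C\vr^{3/5}$. Otherwise $s<\vr^{-3/5}$ and $L_b\geq cs/\vr$, and the coefficient of $V_b$ is at most $Cs^{17/8}\vr^{15/8}\leq C\vr^{3/5}$. This bounds the first term.

Next, $cL_a^{2-n}\leq W\leq\eps^{-C}$ for every $a$. Hence $W^\eps\leq C$ and
$$|W^\eps-1|\leq C\eps(|\ln\eps|+\ln L_a)\leq C\omega L_a^{15/8},$$
which gives $|W^q-W^p|\leq C\omega V$. Finally, in $\rn\setminus\Omega$ we have $L_a\geq c\tau/\vr\geq c/\tau$ for every $a$, so $W^q\leq C\tau^{15/8}V\leq C\omega V$ there.
\end{proof}

\subsection{The effect of the boundary}

As in \cite{cps}, the set $\Omega$ enters the reduced energy through the function
$$\psi_\Omega(\xi):=\int_{\rn\setminus\Omega}\frac{dx}{|x-\xi|^{2n}},\qquad\xi\in\Omega.$$
By the divergence theorem,
\begin{equation}\label{eq:psi1}
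\nabla\psi_\Omega(\xi)=\int_{\partial\Omega}\frac{\nu}{|x-\xi|^{2n}},\qquad n\,\psi_\Omega(\xi)=\int_{\partial\Omega}\frac{(x-\xi)\cdot\nu}{|x-\xi|^{2n}}.
\end{equation}
Let $d:=\dist(\xi,\partial\Omega)$ and let $\eta\in\partial\Omega$ be a nearest point. Then $d^n\psi_\Omega+d^{n+1}|\nabla\psi_\Omega|\leq C$. Rescaling by $d$ and using dominated convergence we get, uniformly as $d\to0$,
\begin{equation}\label{eq:psi2}
d^n\psi_\Omega(\xi)=\mathfrak b+o(1),\qquad d^{n+1}\nabla\psi_\Omega(\xi)=n\mathfrak b\,\nu(\eta)+o(1),\qquad\mathfrak b:=\int_{\{z_n>1\}}\frac{dz}{|z|^{2n}}.
\end{equation}

\section{The slightly supercritical problem: the reduction}\label{sec:red}

\subsection{Construction of the error}

The solutions in $D^{1,2}(\rn)$ of $-\Delta Z=pU^{p-1}Z$ are the linear combinations of
$$Z^0:=-\gamma U-z\cdot\nabla U,\qquad Z^l:=-\partial_lU,\quad l=1,\dots,n,$$
see \cite{be}. Fix $\zeta^0,\dots,\zeta^n\in\cC_c^\infty(\{1<|z|<2\})$ such that $(\int\zeta^lZ^{l'})_{l,l'}$ is the identity matrix, and set
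$$\zeta_a^l(x):=\delta_a^{-\frac{n+2}2}\zeta^l\Big(\frac{x-\xi_a}{\delta_a}\Big).$$
Then $|\zeta_a^l|\leq CU_a^p$. Since $|y_a|\leq\frac23$, the supports of $\zeta_a^l$ and $\zeta_b^{l'}$ are disjoint if $a\neq b$. We look for a function $u=W+\phi$ in the Banach space
$$X:=\{u\in\cC^0(\rn):\sup_{\rn}\,(1+|x|)^{n-2}|u|<\infty\},$$
and for numbers $\beta=(\beta_a^l)$, such that
\begin{equation}\label{eq:aux}
u=\Gamma*g,\qquad g:=Q_\Omega u^q+\sum_{a,l}\beta_a^l\zeta_a^l,\qquad\int_{\rn}u\,\zeta_a^l=\int_{\rn}U\zeta^l\quad\text{for all }a,l.
\end{equation}

\begin{proposition}\label{prop:error}
For small $\eps$ and every point of $\cA_{\eps,R}$, problem \eqref{eq:aux} has a solution with $\|\phi\|_*+|\beta|\leq C\omega$. It is the only one with $\|\phi\|_*\leq c$, and it is a $\cC^1$-function of the parameters with values in $X\cap D^{1,2}(\rn)$. Moreover,
\begin{equation}\label{eq:g}
|g|\leq C\sum_aU_a^p,\qquad\Big|g-\sum_aU_a^p\Big|+\Big|Q_\Omega u^q-\sum_aU_a^p\Big|\leq C\omega V.
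\end{equation}
\end{proposition}

\begin{proof}
For $\|\phi\|_*\leq\frac12$ set $\mathcal N(\phi):=Q_\Omega(W+\phi)^q-\sum_aU_a^p-pW^{p-1}\phi$. Problem \eqref{eq:aux} becomes
$$\phi=\Gamma*\Big(pW^{p-1}\phi+\mathcal N(\phi)+\sum\beta_a^l\zeta_a^l\Big),\qquad\int_{\rn}\phi\,\zeta_a^l=-\int_{\rn}(W-U_a)\zeta_a^l.$$
The last integral is $O(\sigma)$ by \eqref{eq:local}. Lemma~\ref{lem:point} yields
$$\|\mathcal N(0)\|_{**}\leq C\omega,\qquad\big|qQ_\Omega(W+\phi)^{q-1}-pW^{p-1}\big|\,W\leq C(\omega+\|\phi\|_*)V.$$
So, on a small ball $\{\|\phi\|_*\leq c\}$, the map $\mathcal N$ has a small Lipschitz constant from $\|\cdot\|_*$ to $\|\cdot\|_{**}$. Lemma~\ref{lem:linear} and the contraction principle give existence, uniqueness and the bound. Then $u=(1+O(\omega))W$, and \eqref{eq:g} follows from Lemma~\ref{lem:point}.

For fixed $\eps$, the equations \eqref{eq:aux} are of class $\cC^1$ in $(u,\beta)$ and in the parameters, as long as $\inf\,(1+|x|)^{n-2}u>0$. Their linearization in $(u,\beta)$ at the solution is invertible, again by Lemma~\ref{lem:linear} and the bound above. The implicit function theorem gives the $\cC^1$-dependence in $X$. Consequently $g$ is of class $\cC^1$ in $L^{\frac{2n}{n+2}}(\rn)$, and $u=\Gamma*g$ is of class $\cC^1$ in $D^{1,2}(\rn)$.
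\end{proof}

\subsection{The equations for the parameters}

With $u$ as in Proposition~\ref{prop:error}, the \emph{reduced energy} is
$$\widetilde J_\eps:=\frac12\int_{\rn}|\nabla u|^2-\frac1{q+1}\int_{\rn}Q_\Omega u^{q+1}.$$
By \eqref{eq:par}, we may also regard it as a function of the variables $(\delta_a,\xi_a)$.

\begin{lemma}\label{lem:exact}
Let $\mathcal Z_a:=\sum_l\beta_a^l\zeta_a^l$. Then
\begin{equation}\label{eq:exact}
\nabla_{\xi_a}\widetilde J_\eps=-\int_{\rn}\mathcal Z_a\nabla u,\qquad\delta_a\partial_{\delta_a}\widetilde J_\eps=-\int_{\rn}\mathcal Z_a\big(\gamma u+(x-\xi_a)\cdot\nabla u\big).
\end{equation}
For small $\eps$, at a critical point of $\widetilde J_\eps$ the function $u$ solves \eqref{eq:P}.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative with respect to any parameter. Since $\int u\zeta_b^l$ is constant,
$$\partial\widetilde J_\eps=\sum_{b,l}\beta_b^l\int_{\rn}\zeta_b^l\,\partial u=-\sum_{b,l}\beta_b^l\int_{\rn}u\,\partial\zeta_b^l.$$
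Now $\nabla_{\xi_a}\zeta_a^l=-\nabla\zeta_a^l$ and $\delta_a\partial_{\delta_a}\zeta_a^l=-\frac{n+2}2\zeta_a^l-(x-\xi_a)\cdot\nabla\zeta_a^l$, and an integration by parts gives \eqref{eq:exact}. By \eqref{eq:local}, $\delta_a^\gamma u(\xi_a+\delta_az)\to U(z)$ uniformly in $\{1\leq|z|\leq2\}$. Hence $\delta_a(\partial_{\delta_a}\widetilde J_\eps,\nabla_{\xi_a}\widetilde J_\eps)$ is the image of $(\beta_a^0,\dots,\beta_a^n)$ under a matrix that tends to $(\int\zeta^lZ^{l'})$, which is the identity. So $\beta=0$ at a critical point.
\end{proof}

Define
$$\Phi:=\cE_{\mathbf h}(\xi,m)+\sum_{i=1}^k\sum_{j=1}^{h_i-1}\Big((h_i-j)\ln\lambda_{i,j}-\frac{\lambda_{i,j}}{(1+|y_{i,j}|^2)^\gamma}\Big).$$
The sharper estimate for the masses in the next statement is needed when $k=2$, since then $\Phi$ does not determine $m_1/m_2$.

\begin{proposition}\label{prop:exp}
In the variables $(\xi,m,\lambda,y)$ we have
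$$\Phi_\eps:=\frac{\widetilde J_\eps}{\mathfrak A\sigma}=\Phi+\mathfrak c\,\tau^{n+1}\sum_{i=1}^km_i^{p+1}\psi_\Omega(\xi_i)+\mathcal R_\eps,$$
where $\nabla\mathcal R_\eps=o(1)$ and $\nabla_m\mathcal R_\eps=o(\tau)$, uniformly in $\cA_{\eps,R}$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Fix $a=(i,j)$. Let $\cI:=\{(i,j'):j'\geq j\}$, and let $\cO$ be the set of the remaining indices. We define a length $\ell$, a radius $\rho$ and a function $H$ as follows.
\begin{itemize}
\item If $j=1$, then $\ell:=1$, \ $\rho:=\frac1{3R}$, and $H(z):=m_i\sum_{l\neq i}m_l|\xi_i+z-\xi_l|^{2-n}$.
\item If $j\geq2$, we write $a':=(i,j-1)$. Then $\ell:=\delta_{a'}$, \ $\rho:=\delta_a/\vr$, and $H(z):=\lambda_{a'}(1+|y_{a'}+z|^2)^{-\gamma}$.
\end{itemize}
In both cases $\rho$ is comparable to $\delta_a/\vr$, and $c\vr\ell\leq\rho\leq\ell$. Let $B$ be the ball of radius $\rho$ centered at $\xi_a$. It contains the support of $\mathcal Z_b$ if $b\in\cI$, and does not meet it if $b\in\cO$. From \eqref{eq:par} we see that
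\begin{equation}\label{eq:B}
U_b\leq C\sigma\delta_a^{-\gamma}\text{ \ and \ }r_b\geq c\ell\quad\text{in }B\text{ for }b\in\cO,\qquad W\leq C\sigma\delta_a^{-\gamma}\quad\text{on }\partial B.
\end{equation}

\emph{Step 1. The derivatives as Pohozaev integrals.} If $j=1$, changing $\xi_i$ translates all the bubbles in $\cI$, and changing $m_i$ dilates them about $\xi_a$. If $j\geq2$, the same is true of $y_{a'}$ and $\lambda_{a'}$. The bubbles in $\cO$ do not move. Set
$$\mathsf T:=-\int_B(g-Q_\Omega u^q)\nabla u,\qquad\mathsf D:=-\int_B(g-Q_\Omega u^q)\big(\gamma u+(x-\xi_a)\cdot\nabla u\big).$$
Adding up \eqref{eq:exact} over $\cI$ we obtain
\begin{equation}\label{eq:TD}
\Big(\ell\,\mathsf T,\ \frac{\mathsf D}\gamma\Big)=
\begin{cases}
(\nabla_{\xi_i}\widetilde J_\eps,\ m_i\partial_{m_i}\widetilde J_\eps)&\text{if }j=1,\\
(\nabla_{y_{a'}}\widetilde J_\eps,\ \lambda_{a'}\partial_{\lambda_{a'}}\widetilde J_\eps)&\text{if }j\geq2.
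\end{cases}
\end{equation}
Write $u=v+w$ with $v:=\Gamma*(g\mathbf 1_B)$ and $w:=\Gamma*(g\mathbf 1_{\rn\setminus B})$. As $\nabla\Gamma$ is odd and $x\cdot\nabla\Gamma=-2\gamma\Gamma$, symmetrizing the double integrals gives $\int_Bg\nabla v=0$ and $\int_Bg(\gamma v+(x-\xi_a)\cdot\nabla v)=0$.

For the terms containing $Q_\Omega$ we apply the divergence theorem in $B\cap\Omega$ and in $B\setminus\Omega$. By \eqref{eq:B}, $u^{q+1}\leq C\vr^n\rho^{-n}$ on $\partial B$. Since $\gamma-\frac n{q+1}=\frac{\gamma\eps}{q+1}$, we arrive at
\begin{align}
\ell\,\mathsf T&=-\ell\int_Bg\nabla w+\frac{2\ell}{q+1}\int_{\partial\Omega\cap B}u^{q+1}\nu+O(\sigma\vr),\label{eq:T}\\
\mathsf D&=-\int_Bg\big(\gamma w+(x-\xi_a)\cdot\nabla w\big)+\frac{\gamma\eps}{q+1}\int_BQ_\Omega u^{q+1}+\frac2{q+1}\int_{\partial\Omega\cap B}u^{q+1}(x-\xi_a)\cdot\nu+O(\sigma\vr^2).\label{eq:D}
\end{align}

\emph{Step 2. Integrals over $B$.} For $b\in\cO$, \eqref{eq:conv} and \eqref{eq:B} give
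$$\int_BU_b^p\leq C\vr^2\delta_a^\gamma,\qquad\int_BV_b\leq C\delta_a^\gamma,\qquad\int_BU_b^{p+1}\leq C\vr^n.$$
For $b\in\cI\setminus\{a\}$ we have $\int V_b\leq C\sigma\delta_a^\gamma$ and $|\xi_b-\xi_a|\leq\delta_a$. Moreover, $\int_{\rn\setminus B}U_a^p\leq C\vr^2\delta_a^\gamma$, and $\int_{\rn\setminus B}U_b^{p+1}\leq C\vr^n$ for $b\in\cI$. Together with \eqref{eq:g}, \eqref{eq:inter} and $u=(1+O(\omega))W$, these bounds yield
\begin{gather}
\int_Bg=\delta_a^\gamma\Big(\int_{\rn}U^p+O(\omega)\Big),\qquad\int_B|g|\,(\delta_a+|x-\xi_a|)\leq C\delta_a^{\gamma+1},\label{eq:mass}\\
\frac{\eps}{q+1}\int_BQ_\Omega u^{q+1}=\mathfrak A\sigma\big(h_i-j+1+O(\omega)\big).\label{eq:count}
\end{gather}

\emph{Step 3. The field of the other bubbles.} Set $e(x):=\sigma^{-1}\delta_a^\gamma\,w(x)-\alpha_nH\big(\frac{x-\xi_a}\ell\big)$. We claim that
\begin{equation}\label{eq:field}
\sup_B\,(|e|+\ell|\nabla e|)=O(\omega)\ \text{ if }j=1,\qquad\sup_B\,(|e|+\ell|\nabla e|)=o(1)\ \text{ if }j\geq2.
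\end{equation}

Let $j=1$. At distance at least $c$ from $\xi_b$ we have $U_b^p\leq C\omega V_b$ and $V_b\leq C\sqrt\sigma$. So, by \eqref{eq:g}, the function $g\mathbf 1_{\rn\setminus B}-\sum_{\cO}U_b^p$ is $O(\omega\sqrt\sigma)$ both in $L^1(\rn)$ and in $L^\infty(\{|x-\xi_a|<2\rho\})$. Therefore $w-\sum_\cO U_b=O(\omega\sqrt\sigma)$ in $\cC^1(B)$. Since
$$\sum_\cO U_b=\alpha_n\sqrt\sigma\Big(\sum_{l\neq i}m_l|x-\xi_l|^{2-n}+O(\vr)\Big)\quad\text{in }\cC^1(B),$$
the claim follows.

Let $j\geq2$. Outside $B$ we have $U_b\leq CU_{a'}$ for all $b\in\cI$. Hence we can write $g\mathbf 1_{\rn\setminus B}=\sum_{b\in\cO}g_b$, where
$$g_b:=g\mathbf 1_{\rn\setminus B}\,\frac{U_b^p}{\sum_{b'\in\cO}U_{b'}^p},\qquad|g_b|\leq CU_b^p.$$
If $b\in\cO\setminus\{a'\}$, then $U_b\leq C\sigma\ell^{-\gamma}$ in $B$. So \eqref{eq:conv} and \eqref{eq:B} give $|\Gamma*g_b|+\ell|\nabla\Gamma*g_b|\leq C\sigma\ell^{-\gamma}$ in $B$. For $b=a'$, the function $\ell^{\frac{n+2}2}g_{a'}(\xi_{a'}+\ell z)-U^p(z)$ is bounded by $CU^p$, and it tends to $0$ locally uniformly away from $y_{a'}$, by \eqref{eq:local} and \eqref{eq:g}. Thus it tends to $0$ in $L^1(\rn)\cap L^{2n}(\rn)$, and its Newtonian potential tends to $0$ in $\cC^1(\rn)$. Altogether,
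$$|w-U_{a'}|+\ell|\nabla(w-U_{a'})|=o(\ell^{-\gamma})\quad\text{in }B.$$
As $\ell^{-\gamma}=\lambda_{a'}\sigma\delta_a^{-\gamma}$, this proves \eqref{eq:field}.

Combining \eqref{eq:mass} and \eqref{eq:field} with $\delta_a/\ell\leq C\vr$, we get
\begin{equation}\label{eq:int}
\ell\int_Bg\nabla w=\mathfrak A\sigma\big(\nabla H(0)+o(1)\big),\qquad\int_Bg\big(\gamma w+(x-\xi_a)\cdot\nabla w\big)=\gamma\,\mathfrak A\sigma\big(H(0)+o(1)\big),
\end{equation}
and both remainders $o(1)$ are $O(\omega)$ if $j=1$.

\emph{Step 4. Integrals over $\partial\Omega$.} If $j\geq2$, then $B\subset\Omega$ and these integrals vanish. Let $j=1$. On $\partial\Omega\cap B$ we have $|x-\xi_i|\geq\tau/R$, while $\delta_a=o(\tau)$. Hence, on this set, $u^\eps=1+o(1)$ and
$$u^{q+1}=\alpha_n^{p+1}m_i^{p+1}\sigma\tau^{n+1}\Big((1+o(1))|x-\xi_i|^{-2n}+O(|x-\xi_i|^{-n-2})\Big).$$
For $\kappa>n-1$ we have $\int_{\partial\Omega}|x-\xi_i|^{-\kappa}\leq C\tau^{n-1-\kappa}$, and the integral over $\partial\Omega\setminus B$ is bounded. So \eqref{eq:psi1} gives
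\begin{align*}
\frac2{q+1}\int_{\partial\Omega\cap B}u^{q+1}\nu&=\mathfrak A\sigma\big(\mathfrak c\,\tau^{n+1}m_i^{p+1}\nabla\psi_\Omega(\xi_i)+o(1)\big),\\
\frac2{q+1}\int_{\partial\Omega\cap B}u^{q+1}(x-\xi_i)\cdot\nu&=\mathfrak A\sigma\big(n\mathfrak c\,\tau^{n+1}m_i^{p+1}\psi_\Omega(\xi_i)+o(\tau)\big).
\end{align*}

Now we insert these identities, \eqref{eq:count} and \eqref{eq:int} into \eqref{eq:T} and \eqref{eq:D}. Recall that $n/\gamma=p+1$ and $\omega=o(\tau)$. By \eqref{eq:TD}, for $j=1$,
\begin{align*}
\nabla_{\xi_i}\Phi_\eps&=-\nabla H(0)+\mathfrak c\,\tau^{n+1}m_i^{p+1}\nabla\psi_\Omega(\xi_i)+o(1),\\
m_i\partial_{m_i}\Phi_\eps&=h_i-H(0)+(p+1)\mathfrak c\,\tau^{n+1}m_i^{p+1}\psi_\Omega(\xi_i)+o(\tau),
\end{align*}
and, for $j\geq2$,
$$\nabla_{y_{a'}}\Phi_\eps=-\nabla H(0)+o(1),\qquad\lambda_{a'}\partial_{\lambda_{a'}}\Phi_\eps=h_i-j+1-H(0)+o(1).$$
These are the stated estimates.
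\end{proof}

\section{Noncontractible domains: solutions with two towers}\label{sec:two}

The topology of $\Omega$ enters through the following lemma. For a manifold $Y$, let $\widetilde Y\to Y$ be the universal covering, taken component by component. Let $\Delta_Y\subset Y\times Y$ be the diagonal and $\widetilde\Delta_Y\subset\widetilde Y\times\widetilde Y$ its preimage. Homology has integer coefficients. We refer to \cite{ha} for the standard facts used below.

\begin{lemma}\label{lem:top}
If $Y$ is not contractible, then $H_*(\widetilde Y\times\widetilde Y,\widetilde\Delta_Y)\neq0$.
\end{lemma}

\begin{proof}
If $Y$ is disconnected, some component of $\widetilde Y\times\widetilde Y$ misses $\widetilde\Delta_Y$, so $H_0\neq0$. If $Y$ is connected and $\pi_1(Y)\neq1$, then $\widetilde Y\times\widetilde Y$ is connected, while $\widetilde\Delta_Y$ has one component for each deck transformation. So $H_1\neq0$. If $Y$ is simply connected, the theorems of Hurewicz and Whitehead give a least $d\geq2$ with $G:=H_d(Y)\neq0$. Then $H_d(Y\times Y)=G\oplus G$, and the diagonal map $G\to G\oplus G$ is not onto. So $H_d\neq0$.
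\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $k=2$ and $h_1=h_2=h$, and write $r:=|\xi_1-\xi_2|$. We replace $(m,\lambda)$ with new variables $\mu\in\R$ and $s=(s_0,s_{i,j})\in\R^{N}$, $N:=2h-1$, defined by
$$\frac{m_1}{m_2}=e^\mu,\qquad m_1m_2=h\,r^{n-2}e^{s_0},\qquad\lambda_{i,j}=(h-j)(1+|y_{i,j}|^2)^\gamma e^{s_{i,j}}.$$
Then, after dropping an additive constant,
\begin{gather*}
\Phi=h(n-2)\ln r+\gamma\sum_{i,j}(h-j)\ln(1+|y_{i,j}|^2)-P(s),\\
P(s):=h(e^{s_0}-1-s_0)+\sum_{i,j}(h-j)(e^{s_{i,j}}-1-s_{i,j}).
\end{gather*}
The function $P$ is nonnegative and coercive, and $s=0$ is its only critical point.

\emph{Step 1. The set of parameters.} Fix $r_1>0$ so small that $\Omega^+:=\{x:\dist(x,\Omega)\leq2r_1\}$ is the union of $\overline\Omega$ and a collar. Set $\mathfrak a:=h(n-2)\ln r_1-2$. There is $s_1>0$ such that
\begin{equation}\label{eq:low}
\Phi\leq\mathfrak a+1\quad\Longrightarrow\quad r\leq r_1\ \text{ or }\ |s|\geq s_1.
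\end{equation}
Choose $r_0>0$ and $S>s_1$ such that, for $\xi_i\in\Omega$ and $|y_{i,j}|\leq\frac12$,
\begin{equation}\label{eq:exit}
r\leq2r_0\ \text{ or }\ |s|\geq S\quad\Longrightarrow\quad\Phi<\mathfrak a-2.
\end{equation}
With a small $t_0>0$ to be fixed in Step 2, let $\Omega^-:=\{x\in\Omega:\dist(x,\partial\Omega)\geq t_0\tau\}$, \ $D:=\{s:|s|\leq S\}$, and
$$\cD:=\big\{(\xi_1,\xi_2,s,\mu,y):\ \xi_1,\xi_2\in\Omega^-,\ s\in D,\ |\mu|\leq1,\ |y_{i,j}|\leq\tfrac12\big\}.$$
This is a compact manifold with corners, and $\cD_0:=\cD\cap\{r\geq r_0\}$ is contained in $\cA_{\eps,R}$ for some $R$.

For a larger $R'$, two points of $\cD_0$ whose pairs $(\xi_1,\xi_2)$ lie in the same component of $\Omega\times\Omega$ can be joined in $\cA_{\eps,R'}$ by a path of length bounded independently of $\eps$. We integrate $\nabla\mathcal R_\eps=o(1)$ along such paths, and note that $\tau^{n+1}\psi_\Omega=O(\tau)$ in $\Omega^-$. After subtracting a locally constant function from $\Phi_\eps$, we get
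\begin{equation}\label{eq:C0}
\Phi_\eps=\Phi+o(1)\quad\text{uniformly in }\cD_0.
\end{equation}
By \eqref{eq:exit}, $r>2r_0$ and $|s|<S$ on the compact set $\mathcal K:=\cD_0\cap\{\Phi_\eps\geq\mathfrak a-1\}$. We call a point of $\mathcal K$ \emph{stationary} if $-\nabla\Phi_\eps$ is a nonnegative combination of the outer normals to the faces of $\cD$ that contain the point.

\emph{Step 2. Stationary points are critical points.} Consider a stationary point for each $\eps$ in a sequence tending to $0$. Since $\nabla_s\Phi_\eps=0$, we have $s=o(1)$. On the face $|y_{i,j}|=\frac12$ we have $y_{i,j}\cdot\nabla_{y_{i,j}}\Phi_\eps>0$. So the point is not on this face, and $y=o(1)$.

Let $f:=h(n-2)/r$ and $e_1:=-e_2:=(\xi_2-\xi_1)/r$, and write $\dist(\xi_i,\partial\Omega)=t_i\tau$. Since $\nabla_s\Phi_\eps=0$, the $\xi_i$-derivatives in the old and new variables agree, and Proposition~\ref{prop:exp} gives
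\begin{equation}\label{eq:force}
-\nabla_{\xi_i}\Phi_\eps=fe_i-\mathfrak c\,m_i^{p+1}\tau^{n+1}\nabla\psi_\Omega(\xi_i)+o(1).
\end{equation}
The numbers $f$ and $m_i$ lie between two positive constants that do not depend on $t_0$. If $t_i=t_0$, stationarity and \eqref{eq:psi2} imply $n\mathfrak b\mathfrak c\,m_i^{p+1}t_0^{-n-1}\leq f+o(1)$. We fix $t_0$ so small that this is impossible. Then $t_i>t_0$, and \eqref{eq:force} vanishes. As $\tau^{n+1}|\nabla\psi_\Omega(\xi_i)|\leq Ct_i^{-n-1}$, the $t_i$ are bounded. Let $\eta_i$ be the point of $\partial\Omega$ nearest to $\xi_i$. By \eqref{eq:psi2},
\begin{equation}\label{eq:face}
\nu(\eta_i)=e_i+o(1),\qquad n\mathfrak b\mathfrak c\,m_i^{p+1}t_i^{-n-1}=f+o(1).
\end{equation}
Finally, $\Phi$ does not depend on $\mu$. So the estimate $\nabla_m\mathcal R_\eps=o(\tau)$, \eqref{eq:psi2} and \eqref{eq:face} yield
$$\partial_\mu\Phi_\eps=\frac{p+1}2\,\mathfrak b\mathfrak c\,\tau\big(m_1^{p+1}t_1^{-n}-m_2^{p+1}t_2^{-n}+o(1)\big)=\frac{(p+1)f\,t_2}{2n}\,\tau\Big(e^{\frac{p+1}{n+1}\mu}-1+o(1)\Big).$$
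This excludes the faces $\mu=\pm1$, and gives $\mu=o(1)$.

Thus, for small $\eps$, a stationary point is a critical point of $\Phi_\eps$. By Lemma~\ref{lem:exact} it gives a solution $u=(1+O(\omega))W$ of \eqref{eq:P}. The limits in the theorem follow from \eqref{eq:par}, \eqref{eq:face} and $(s,\mu,y)\to0$.

\emph{Step 3. There is a stationary point.} Suppose there is none. Then, at each point of $\mathcal K$, some vector points strictly into $\cD$ and strictly decreases $\Phi_\eps$. Glue these vectors with a partition of unity. Multiply the resulting field by a cutoff function of $\Phi_\eps$ which is $0$ for $\Phi_\eps\leq\mathfrak a-\frac12$ and $1$ for $\Phi_\eps\geq\mathfrak a$, and extend it by $0$ to all of $\cD$. Its flow preserves $\cD$ and fixes every point with $\xi_1=\xi_2$ or $|s|=S$. By \eqref{eq:low}, \eqref{eq:exit} and \eqref{eq:C0}, after a finite time it takes $\cD$ into
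$$\cD_-:=\cD\cap\big(\{r\leq r_1\}\cup\{|s|\geq s_1\}\big).$$

Consider the pairs
$$(X^\pm,A^\pm):=(\Omega^\pm\times\Omega^\pm,\Delta_{\Omega^\pm})\times(D,\partial D),$$
so that $A^\pm$ consists of the points of $X^\pm$ with $\xi_1=\xi_2$ or $|s|=S$. We identify $X^-$ with $\cD\cap\{\mu=0,\ y=0\}$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=0$ on $[0,r_1]$ and $\chi=1$ on $[2r_1,\infty)$. Define $\Pi:\cD\to X^+$ by
$$\Pi(\xi_1,\xi_2,s,\mu,y):=\Big(\xi_1,\ \xi_1+\chi(r)(\xi_2-\xi_1),\ \frac{Ss}{\max\{|s|,s_1\}}\Big).$$
Then $\Pi(\cD_-)\subset A^+$. The inclusion $\iota:(X^-,A^-)\to(X^+,A^+)$ is linearly homotopic to $\Pi|_{X^-}$ through maps of pairs. Composing $\Pi$ with the flow, we deform $\iota$ further, through maps of pairs, to a map with values in $A^+$.

We lift this homotopy to the coverings $\widetilde\Omega^\pm\times\widetilde\Omega^\pm\times D$. It shows that the lift of $\iota$ induces the zero map in relative homology. By the K\"unneth formula, this map is
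$$H_{*-N}(\widetilde\Omega^-\times\widetilde\Omega^-,\widetilde\Delta_{\Omega^-})\to H_{*-N}(\widetilde\Omega^+\times\widetilde\Omega^+,\widetilde\Delta_{\Omega^+}).$$
It is an isomorphism, because $\Omega^+$ is obtained from $\Omega^-$ by adding a collar. Since $\Omega^\pm$ have the homotopy type of $\Omega$, this contradicts Lemma~\ref{lem:top}.
\end{proof}

\section{Domains that are not balls: solutions with several towers}\label{sec:many}

\subsection{From equilibria to solutions}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $\xi_i^0\in\partial\Omega$, we write $\xi_i=\eta_i-t_i\tau\nu(\eta_i)$ with $\eta_i\in\partial\Omega$ close to $\xi_i^0$ and $t_i>0$, and we split $\nabla_{\xi_i}\Phi_\eps$ into its tangential and normal parts at $\eta_i$. If $\xi_i^0\in\Omega$, we write $\xi_i=\eta_i$ with $\eta_i$ close to $\xi_i^0$.

Let $k\geq3$. By Proposition~\ref{prop:exp} and \eqref{eq:psi2}, the system $\nabla\Phi_\eps=0$ converges, locally uniformly in $(\eta,m,t,\lambda,y)$, to the following one:
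\begin{itemize}
\item[$(i)$] $(\eta,m)$ is a constrained critical point of $\cE_{\mathbf h}$;
\item[$(ii)$] $n\mathfrak b\mathfrak c\,m_i^{p+1}t_i^{-n-1}=F_i(\eta,m)\cdot\nu(\eta_i)$ for each boundary point $\eta_i$;
\item[$(iii)$] $\nabla_{\lambda,y}\Phi=0$.
\end{itemize}
This system is block triangular. By assumption, $(\xi^0,m^0)$ is a nondegenerate solution of $(i)$. At this point $F_i\cdot\nu>0$, so $(ii)$ has a nondegenerate solution $t_i$. Finally, $\lambda_{i,j}=h_i-j$, $y_{i,j}=0$ is a nondegenerate solution of $(iii)$. The limit system has therefore an isolated zero of Brouwer degree $\pm1$. Hence $\Phi_\eps$ has critical points that converge to it, and Lemma~\ref{lem:exact} gives the solutions.

If $k=2$, both points lie on $\partial\Omega$, and $\cE_{\mathbf h}$ and $F_i$ depend on $m$ only through $m_1m_2$. We replace the two equations $m_i\partial_{m_i}\Phi_\eps=0$ with their sum and with their difference divided by $\tau$. Now $(i)$ determines $(\eta,m_1m_2)$, and the limit system contains the additional equation
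$$m_1^{p+1}t_1^{-n}=m_2^{p+1}t_2^{-n}.$$
After taking logarithms, this equation and $(ii)$ form an invertible linear system for $\ln t_1$, $\ln t_2$ and $\ln(m_1/m_2)$. We conclude as before.
\end{proof}

\subsection{Finding an equilibrium}

We look for one heavy mass surrounded by light masses that rest on $\partial\Omega$. A light mass at $x$ can rest there if the heavy one lies on the outer normal ray at $x$. This explains condition \eqref{eq:ray}.

\begin{lemma}\label{lem:ball}
If \eqref{eq:ray} fails, then $\overline\Omega$ is diffeomorphic to a closed ball.
\end{lemma}

\begin{proof}
Let $z\in\Omega$ lie on no outer normal ray. For $x\in\partial\Omega$, the unit vectors $\frac{x-z}{|x-z|}$ and $\nu(x)$ are not opposite, so their sum has positive inner product with each of them. A partition of unity gives a smooth field $Y$ on $\overline\Omega$ such that $Y\cdot(x-z)>0$ for $x\neq z$, and $Y\cdot\nu>0$ on $\partial\Omega$. Let $B\subset\Omega$ be a small closed ball centered at $z$. Every orbit of $Y$ that starts on $\partial B$ reaches $\partial\Omega$ transversally in finite time. Every backward orbit that starts in $\overline\Omega\setminus B$ reaches $\partial B$ transversally. So $\overline\Omega$ is the union of $B$ and a collar.
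\end{proof}

\begin{lemma}\label{lem:star}
Let $\Omega$ be contractible and satisfy \eqref{eq:ray}. There exist $z\in\overline\Omega$, distinct points $x_1,\dots,x_L\in\partial\Omega$ with $L\geq1$, and numbers $s_j,w_j>0$, such that $z=x_j+s_j\nu(x_j)$ for all $j$, and the vector $v:=-\sum_jw_j\nu(x_j)$ satisfies one of the following: either $v=0$, or $z\in\partial\Omega$ and $v$ is a positive multiple of $\nu(z)$.
\end{lemma}

\begin{proof}
For $z\in\overline\Omega$, let $\mathcal F(z)$ be the convex hull of
$$\{-\nu(x):x\in\partial\Omega,\ z=x+s\nu(x)\text{ for some }s>0\}.$$
As $\partial\Omega$ is smooth, the values of $s$ that occur here are bounded away from $0$. Hence $\mathcal F$ has compact graph. By \eqref{eq:ray} and compactness, $\mathcal F(z)\neq\emptyset$ for every $z\in\overline\Omega$.

Suppose the statement is false. Then $0\notin\mathcal F(z)$ for $z\in\Omega$, and $\mathcal F(z)$ misses the ray $[0,\infty)\nu(z)$ for $z\in\partial\Omega$. By separation, for each $z$ there is a vector $e$ that has positive inner product with every element of $\mathcal F(z)$, and satisfies $e\cdot\nu(z)<0$ if $z\in\partial\Omega$. The same $e$ works at all nearby points. A partition of unity gives a smooth field on $\overline\Omega$ with these two properties. It points inward along $\partial\Omega$, and it has no zeros because $\mathcal F(z)\neq\emptyset$. By the Poincar\'e--Hopf theorem, the Euler characteristic of $\overline\Omega$ is $0$. This is impossible for a contractible set.
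\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{lem:ball} we may assume \eqref{eq:ray}. If $\Omega$ is not contractible, we take $\Omega'=\Omega$ and apply Theorem~\ref{main1}. So let $\Omega$ be contractible.

It suffices to find an arbitrarily $\cC^\infty$-close domain $\Omega'$ with a nondegenerate equilibrium for some \emph{real} weights. Indeed, if $k\geq3$, the implicit function theorem allows us to replace the weights with nearby rational ones. If $k=2$, we rescale the masses to get $\mathbf h=(1,1)$. A nondegenerate equilibrium persists under $\cC^2$-small changes of the domain. Multiplying the weights by suitable integers, and the masses by their square roots, we obtain property $(\mathrm M)$ from Theorem~\ref{main3}.

\emph{Step 1. An equilibrium.} Take the points given by Lemma~\ref{lem:star}, and write $\nu_j:=\nu(x_j)$. We label the masses by $0,\dots,L$, and set $\xi_0:=z$ and $\xi_j:=x_j$.

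If $L=1$, then $z$ and $x_1$ face each other, and $m_0=m_1=s_1^\gamma$ gives a $(1,1)$-equilibrium. If $L\geq2$, we put $m_0:=1$ and $m_j:=\theta w_js_j^{n-1}$, with $\theta>0$ small. We define the weights $h_i>0$ by the equation $\nabla_m\cE_{\mathbf h}=0$. By \eqref{eq:E},
$$F_0=(n-2)\theta v,\qquad F_j=(n-2)\theta w_j\big(\nu_j+O(\theta)\big),\quad j\geq1.$$
Near each $x_j$ we rotate $\partial\Omega$ about $x_j$ by an angle $O(\theta)$, using a fixed cutoff, so that the new normal is $F_j/|F_j|$. If $v=0$ and $z\in\partial\Omega$, we also push $\partial\Omega$ slightly outward near $z$, so that $z$ becomes an interior point. Now $(\xi,m)$ is an $\mathbf h$-equilibrium of the new domain.

\emph{Step 2. Bending the boundary.} Near each boundary point $\xi_i$ of the equilibrium, write the boundary as a graph over its tangent plane, with coordinate $x'$. Move it by $-t|x'|^2\nu(\xi_i)$, again with a fixed cutoff. The equilibrium is preserved. We use $\ln m_i$ as coordinates for the masses, and list the tangential variables last. The constrained Hessian of $\cE_{\mathbf h}$ is then
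$$\mathsf H(t)=\begin{pmatrix}\mathsf A&\mathsf C^{\mathsf T}\\ \mathsf C&\mathsf B+t\mathsf E\end{pmatrix},$$
where $\mathsf E$ is diagonal with entries $2|F_i|>0$. We claim that
\begin{equation}\label{eq:ker}
\ker\mathsf A\cap\ker\mathsf C=\{0\}.
\end{equation}
Assume this for the moment. For large $t$, the Schur complement of the last block is $\mathsf A-t^{-1}\mathsf C^{\mathsf T}\mathsf E^{-1}\mathsf C+O(t^{-2})$. It is invertible, because $\mathsf A$ is symmetric and $\mathsf C^{\mathsf T}\mathsf E^{-1}\mathsf C$ is positive definite on $\ker\mathsf A$. So $\det\mathsf H(t)$ is a nonzero polynomial, and the equilibrium is nondegenerate for all small $t\neq0$. This gives $\Omega'$.

\emph{Step 3. Proof of \eqref{eq:ker}.} Set $e_{il}:=m_im_l|\xi_i-\xi_l|^{2-n}$ and $\mu_i:=\ln m_i$, and denote variations by a dot.

If $v\neq0$, all points lie on the boundary, and $\mathsf A$ is the quadratic form $-\sum_{i<l}e_{il}(\dot\mu_i+\dot\mu_l)^2$. It is negative definite if $L\geq2$, and also if $L=1$ because of the constraint $\dot\mu_0=\dot\mu_1$.

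Let $v=0$. Then $L\geq2$, and $\mathsf A$ acts on the variations $(\dot z,\dot\mu)$. Such a variation belongs to $\ker\mathsf A\cap\ker\mathsf C$ if and only if
\begin{equation}\label{eq:var}
\sum_{l\neq i}\dot e_{il}=0\quad(0\leq i\leq L),\qquad\dot F_0=0,\qquad\dot F_j\text{ is parallel to }F_j\quad(1\leq j\leq L).
\end{equation}
Suppose that \eqref{eq:var} has unit solutions for a sequence $\theta\to0$, and let $(\dot z,\dot\mu)$ be a limit of them. For $j,l\geq1$ we have $e_{0j}=\theta\hat e_{0j}$ and $e_{jl}=\theta^2\hat e_{jl}$, where the $\hat e$'s are positive and do not depend on $\theta$. We divide the $j$-th equation of the first group by $\theta$. We also subtract the $0$-th equation from the sum of the others and divide by $\theta^2$. In the limit,
\begin{equation}\label{eq:lim}
\dot\mu_0+\dot\mu_j-(n-2)\frac{\dot z\cdot\nu_j}{s_j}=0\quad(1\leq j\leq L),\qquad\sum_{1\leq j<l}\hat e_{jl}(\dot\mu_j+\dot\mu_l)=0.
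\end{equation}
The first identity says that $\dot e_{0j}/\theta\to0$. The heavy mass exerts the force $(n-2)e_{0j}\frac{z-x_j}{|z-x_j|^2}$ on $x_j$, while the other forces on $x_j$ and their variations are $O(\theta^2)$. Hence
$$\frac{\dot F_j}\theta\to(n-2)\frac{\hat e_{0j}}{s_j^2}\big(\dot z-2(\dot z\cdot\nu_j)\nu_j\big).$$
By \eqref{eq:var} this vector is parallel to $\nu_j$. So $\dot z$ is parallel to every $\nu_j$, and the limit equals $-(n-2)\hat e_{0j}s_j^{-2}\dot z$. Since $\sum_{j\geq1}\dot F_j=-\dot F_0=0$, we get $\dot z=0$. Then \eqref{eq:lim} gives $\dot\mu_j=-\dot\mu_0$ for all $j\geq1$, and finally $\dot\mu=0$. This is a contradiction, so \eqref{eq:ker} holds for small $\theta$.
\end{proof}

\appendix

\section{The linearized problem}

\begin{lemma}\label{lem:linear}
For small $\eps$ and every point of $\cA_{\eps,R}$ the following holds. Given a measurable function $f$ with $\|f\|_{**}<\infty$ and numbers $\kappa=(\kappa_a^l)$, there is a unique pair $(\phi,\beta)$, with $\phi\in X$, such that
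$$\phi=\Gamma*\Big(pW^{p-1}\phi+f+\sum_{a,l}\beta_a^l\zeta_a^l\Big),\qquad\int_{\rn}\phi\,\zeta_a^l=\kappa_a^l\quad\text{for all }a,l.$$
Moreover, $\|\phi\|_*+|\beta|\leq C(\|f\|_{**}+|\kappa|)$.
\end{lemma}

\begin{proof}
For fixed $\eps$, the map $\phi\mapsto\Gamma*(W^{p-1}\phi)$ is compact in $X$. Indeed, for $\phi$ in a bounded set, the functions $(1+|x|)^{n-2}\,\Gamma*(W^{p-1}\phi)$ are bounded and equicontinuous, and they approach their limits at infinity uniformly. So the problem is Fredholm of index $0$, and it suffices to prove the estimate.

If the estimate fails, there are $\eps\to0$, parameters, and solutions with $\|\phi\|_*+|\beta|=1$ and $\|f\|_{**}+|\kappa|\to0$. We may assume that $\beta\to\bar\beta$ and $y_a\to\bar y_a$. Fix $a$. By \eqref{eq:local} and elliptic estimates, a subsequence of $\delta_a^\gamma\phi(\xi_a+\delta_az)$ converges locally uniformly in $\rn\setminus\{\bar y_a\}$ to a function $\phi_a$ such that
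$$|\phi_a|\leq U,\qquad-\Delta\phi_a-pU^{p-1}\phi_a=\sum_l\bar\beta_a^l\zeta^l,\qquad\int_{\rn}\phi_a\zeta^l=0.$$
As $\phi_a$ is bounded, the singularity at $\bar y_a$ is removable. Then $\phi_a=\Gamma*(-\Delta\phi_a)\in D^{1,2}(\rn)$. Testing the equation with $Z^l$ gives $\bar\beta_a^l=0$. So $\phi_a$ is a linear combination of $Z^0,\dots,Z^n$, and the last condition gives $\phi_a=0$. Thus $\beta\to0$, and $\phi/W\to0$ uniformly on $K_{a,M}$ for every $a$ and $M$.

Outside $K_{a,M}$, either $L_a\geq M$ or $x$ belongs to the ball $B_{a,M}$ of radius $\delta_a/M$ centered at $\xi_a+\delta_ay_a$. Therefore,
$$W^{p-1}|\phi|\leq C\sum_aU_a^p\,\frac{|\phi|}W\leq C\sum_a\Big(\big(o(1)+M^{-15/8}\big)V_a+U_a^p\mathbf 1_{B_{a,M}}\Big).$$
Now $\Gamma*(U_a^p\mathbf 1_{B_{a,M}})\leq CM^{-2}U_a$. By \eqref{eq:conv}, the equation for $\phi$ gives $\limsup\|\phi\|_*\leq CM^{-15/8}$ for every $M$. Hence $\|\phi\|_*+|\beta|\to0$, a contradiction.
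\end{proof}

\end{document}
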